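# Healthy accelerating cosmologies in nonminimal torsion-matter coupled gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a universe governed by $\kappa f_1(T)-f_2(T)\mathcal L_m$ can pass from the matter era to accelerated expansion without ghosts, gradient instabilities or superluminal sound. The functions $f_1$ and $f_2$ are arbitrary, and matter is a mixture of perfect fluids. We derive the quadratic action for scalar perturbations at all wavelengths and obtain necessary and sufficient conditions. If $f_1=T$, no coupling $f_2$ gives such a transition. A term $\sqrt{-T}$, which leaves the background unchanged, removes the obstruction above an explicit threshold. We construct two families whose whole radiation, matter and accelerating history satisfies the conditions. Finally, on the branch containing general relativity, stable dust can be gravitationally amplified at wavenumber $k\gg aH$ only if $|d\ln f_2/d\ln|T||\lesssim\sqrt3\,aH/2k$, whatever $f_1$ is.

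## I. Introduction

The acceleration of the universe [1] may signal a new energy component or a change in the gravitational action. The teleparallel formulation is a convenient starting point for the second possibility, because replacing the torsion scalar $T$ by a function $f(T)$ keeps the field equations of second order [2, 3].

Harko et al. [4] extended $f(T)$ gravity by multiplying the matter Lagrangian by a second function of $T$. Carloni, Lobo, Otalora and Saridakis [5] studied the homogeneous phase space of six such models. They reported a small parameter region in which a matter epoch is followed by dark-energy domination. Models of this type have also been fitted to background data [6, 7], and for minimal coupling the background dynamics is known for arbitrary $f(T)$ [8, 9]. The closest work on perturbations is that of Gonzalez-Espinoza et al. [10], who derived the quasi-static growth equation for dust and found a term proportional to $k^2$ in the effective Newton constant. To our knowledge, it has not been determined which functions allow a stable transition to acceleration.

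In this paper we answer that question at the linear level, for arbitrary $f_1$ and $f_2$. The background reduction follows Refs. [5, 8], and the sound speed of a single dust fluid is implicit in Ref. [10]. The new results are:

- the exact quadratic action and its stability criterion (Result 1);
- a sharp no-go theorem (Result 2);
- the exact threshold at which a $\sqrt{-T}$ term restores stability (Result 3);
- a bound on the coupling that is independent of $f_1$ (Result 4).

Section II defines the model, and Section III describes its homogeneous orbits. Section IV treats their perturbations, and Section V the transition to acceleration. Specific models are analyzed in Section VI, and Section VII contains our conclusions.

## II. The model

We take $\mathcal L_m=\rho$, as in Ref. [5], and describe the fluids by Schutz–Sorkin variables [11]. These were applied to minimally coupled matter in scalar-torsion gravity in Ref. [12]. The action is

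$$
S=\int d^4x\Big\{e\Big[\kappa f_1(T)-f_2(T)\sum_I\rho_I(n_I)\Big]-\sum_IJ_I^\mu\partial_\mu\chi_I\Big\},\tag{1}
$$

where $\kappa=1/16\pi G$, $e=\det e^A_\mu$, $n_I=(g_{\mu\nu}J_I^\mu J_I^\nu)^{1/2}/e$, and

$$
T=\tfrac14T^{\rho\mu\nu}T_{\rho\mu\nu}+\tfrac12T^{\rho\mu\nu}T_{\nu\mu\rho}-T^{\rho}{}_{\mu\rho}T^{\nu\mu}{}_{\nu}.\tag{2}
$$

The signature is $(+,-,-,-)$, the torsion is $de^A$, and $f_1,f_2$ are smooth for $T<0$. There are finitely many fluids, with $\rho_I\propto n_I^{1+w_I}>0$ and constant $0\le w_I<1$. At least one is pressureless. We write $\rho$ and $p$ for the total density and pressure, and $w=p/\rho$.

With primes denoting $d/dT$, define

$$
\begin{gathered}
F=\kappa f_1'-\rho f_2',\qquad F_T=\kappa f_1''-\rho f_2'',\qquad m=\frac{Tf_2'}{f_2},\\
\mu_I=f_2\frac{d\rho_I}{dn_I},\qquad \sigma_I=n_I\mu_I=f_2(\rho_I+p_I),\qquad\sigma=\sum_I\sigma_I .
\end{gathered}\tag{3}
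$$

For the tetrad $\mathrm{diag}(1,a,a,a)$ one has $T=-6H^2$. The fluid equations state that $a^3n_I$ is constant and $\dot\chi_I=-\mu_I$. The Friedmann equations are [4, 5]

$$
12FH^2=f_2\rho-\kappa f_1,\qquad \frac{d}{dt}(FH)=-\frac\sigma4 .\tag{4}
$$

We consider expanding solutions throughout.

## III. Dynamical system analysis

Let $x=-T=6H^2$ and

$$
W_i=f_i-2Tf_i',\qquad R(x)=\frac{\kappa W_1}{W_2},\qquad D=F-2xF_T .\tag{5}
$$

We assume that $W_1$ and $W_2$ have no common zero in the range of $x$ considered. The first Friedmann equation reads $\kappa W_1=\rho W_2$, so $W_2=f_2(1-2m)$ never vanishes on a solution. Equations (4) become

$$
\rho=R(x),\qquad D\dot H=-\tfrac14(\rho+p)W_2,\qquad\text{with}\quad D=W_2R_x .\tag{6}
$$

The second equation is the time derivative of the first. It shows that $D$ and $\dot H$ never vanish. With $\epsilon=-\dot H/H^2$, the deceleration parameter is

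$$
q=\epsilon-1=\frac{3(1+w)R}{2xR_x}-1 .\tag{7}
$$

The function $\rho(a)$ decreases from $\infty$ to $0$. Hence the orbits correspond to the maximal intervals on which $0<R<\infty$ and $R_x\neq0$. An orbit covers all $0<a<\infty$ exactly when $R$ maps its interval onto $(0,\infty)$, and we then call it *complete*. At an endpoint $0<x<\infty$ there are three possibilities:

- $R\to0$ gives a future de Sitter attractor.
- $R\to\infty$ gives a past de Sitter phase.
- Otherwise $R_x\to0$, and $\dot H$ diverges in finite time.

This is the system of Ref. [8], with $R/\kappa$ as its Friedmann function. The background therefore cannot distinguish the coupled theory from minimal $f(T)$ gravity.

The variables $X=f_1/(12H^2f_1')$ and $Y=f_2/(12H^2f_2')$ of Ref. [5] both depend on $T$ alone, so physical states fill only a curve in the $(X,Y)$ plane. In particular, a fixed point at finite nonzero $T$ has constant $H$ and cannot be a power-law era. For this reason we work with Eq. (6).

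## IV. Stability of the orbits

### A. Quadratic action

The tetrad has five parity-even scalar perturbations. Its pseudoscalar perturbation does not mix with them. For $k\ne0$, diffeomorphisms remove $\delta e^0_i$ and the traceless part of $\delta e^i_j$. This fixes the gauge completely, so it can be imposed in the action [13]. No local Lorentz transformation is used. We are left with

$$
e^0=N\,dt,\qquad e^i=\tilde a\,(dx^i+N^idt),\qquad N=1+\phi,\quad \tilde a=ae^\zeta,\tag{8}
$$

where $N^i$ is a gradient.

Put $B=\partial_iN^i$ and $\mathcal H=H+\dot\zeta-N^i\partial_i\zeta$. The frame components of the torsion are

$$
T^0{}_{i0}=\frac{\partial_i\ln N}{\tilde a},\qquad T^i{}_{0j}=\frac{\mathcal H\delta_{ij}-\partial_jN^i}{N},\qquad T^i{}_{jk}=\frac{\delta^i_k\partial_j\zeta-\delta^i_j\partial_k\zeta}{\tilde a}.
$$

Equation (2) then gives, exactly,

$$
T=\frac{-6\mathcal H^2+4\mathcal HB+\partial_iN^j\partial_iN^j-B^2}{N^2}+\frac{2\,\partial_i\zeta\,\partial_i(\zeta+2\ln N)}{\tilde a^2}.\tag{9}
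$$

To first order, $\delta T=4H(B-3Z)$ with $Z=\dot\zeta-H\phi$.

From now on $F$, $F_T$, $\mu_I$ and $\sigma_I$ denote background values. For the fluids we write

$$
J_I^0=a^3\bar n_I(1+\delta_I),\qquad J_I^i=J_I^0\big(Nv_I^i/\tilde a-N^i\big),\qquad\chi_I=\bar\chi_I+\mu_I\theta_I .
$$

Then $n_I=J_I^0\tilde a^{-3}(1-v_I^2)^{1/2}$, so $\delta n_I/n_I=\delta_I-3\zeta$ to first order. Thus $\delta_I$ is the gauge-invariant number density contrast on flat slices.

The quadratic Taylor term of $\kappa f_1-f_2\rho$, for increments $\delta T=\tau$ and $\delta n_I/n_I=d_I$, is

$$
Q(\tau,d)=\tfrac12F_T\tau^2-\frac{f_2'}{f_2}\,\tau\sum_I\sigma_Id_I-\tfrac12\sum_Iw_I\sigma_Id_I^2 .\tag{10}
$$

Using the first of Eqs. (4), the Lagrangian density through second order is

$$
N\tilde a^3(FT-6FH^2+\sigma)-\sum_I\Big[N\mu_IJ_I^0\sqrt{1-v_I^2}+J_I^\mu\partial_\mu\chi_I\Big]+a^3Q .\tag{11}
$$

In the first term, the part containing neither the shift nor spatial gradients is

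$$
-\frac{6F\tilde a^3Z^2}{N}-4FH\,\partial_t\tilde a^3+\sigma N\tilde a^3 .
$$

Integration by parts and the second of Eqs. (4) turn this into $-6F\tilde a^3Z^2/N+\sigma\phi\,\tilde a^3$. The shift terms give $4a^3FBZ$, up to spatial divergences. The velocities are auxiliary, with $v^i_I=\partial_i\theta_I/a$.

For a Fourier mode with $K=k/a$ we obtain $S_2=\int dt\,a^3L_2$, where

$$
\begin{aligned}
L_2={}&\big[-6FZ^2+4FBZ\big]+2FK^2\zeta(\zeta+2\phi)\\
&+\sum_I\sigma_I\Big[\theta_I(\dot\delta_I-B)-\phi(\delta_I-3\zeta)-\tfrac12K^2\theta_I^2\Big]+Q(\delta T,\delta-3\zeta).
\end{aligned}\tag{12}
$$

Now make the invertible substitution

$$
\zeta=H\xi,\qquad\phi=\nu+\dot\xi,\qquad\theta_I=\vartheta_I-\xi,\qquad B=\frac{\tau}{4H}-3H\nu .\tag{13}
$$

It gives $Z=\dot H\xi-H\nu$ and $\delta T=\tau+\dot T\xi$. After integration by parts, the four terms of Eq. (12) have the following $\xi$-dependent parts:

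$$
\begin{aligned}
&\text{(i)}&&F\dot H\,\xi\,(\tau/H-6\dot H\xi),\\
&\text{(ii)}&&K^2\xi\,(4FH\nu+\tfrac12\sigma\xi),\\
&\text{(iii)}&&\tfrac14\sigma\,\xi\,(\tau/H-6\dot H\xi)+K^2\xi\sum_I\sigma_I(\vartheta_I-\tfrac12\xi)+\xi\sum_In_I\dot\mu_I(\delta_I-\tfrac32H\xi),\\
&\text{(iv)}&&H\dot F\,\xi\,(\tau/H-6\dot H\xi)-\xi\sum_In_I\dot\mu_I(\delta_I-\tfrac32H\xi).
\end{aligned}\tag{14}
$$

In (ii) we used Eq. (4). In (iii) we used $d(a^3\sigma_I)/dt=a^3n_I\dot\mu_I$. In (iv) we used that the gradient of $Q$ at $(\tau,d_I)=(\dot T,-3H)$ is $(\dot F,-n_I\dot\mu_I)$, by the chain rule.

In the sum, $\xi(\tau/H-6\dot H\xi)$ has coefficient $F\dot H+H\dot F+\sigma/4=0$. Therefore

$$
\begin{aligned}
L_2={}&(K^2\xi-B)\Big(4FH\nu+\sum_I\sigma_I\vartheta_I\Big)-6FH^2\nu^2\\
&+\sum_I\sigma_I\Big[\vartheta_I\dot\delta_I-\nu\delta_I-\tfrac12K^2\vartheta_I^2\Big]+Q(\tau,\delta).
\end{aligned}\tag{15}
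$$

The field $\xi$ is a Lagrange multiplier that fixes $\nu$. The field $\tau$ is auxiliary when $F_T\ne0$. Eliminating them, and writing $\Theta=\sum_I\sigma_I\vartheta_I$ and $\Sigma=\sum_I\sigma_I\delta_I$, we arrive at

$$
L_2=\sum_I\sigma_I\Big[\vartheta_I\dot\delta_I-\tfrac12K^2\vartheta_I^2-\tfrac12w_I\delta_I^2\Big]+\frac{\Theta\Sigma}{4FH}-\frac{3\Theta^2}{8F}-\frac{m^2\Sigma^2}{2x^2F_T}.\tag{16}
$$

No quasi-static or subhorizon approximation has been made.

Tensor modes leave $e$ and $n_I$ unchanged and do not perturb $T$ at first order. Their action is thus that of general relativity with $\kappa$ replaced by $F(t)$:

$$
S_h=\tfrac14\int dt\,a^3F\,\big(\dot h_{ij}^2-K^2h_{ij}^2\big).\tag{17}
$$

### B. Stability conditions

We call an orbit *healthy* at a given time if the tensor and scalar modes have positive kinetic terms and all squared propagation speeds lie in $[0,1]$. The overall sign of the action is immaterial, and we fix it so that $F>0$. A state with $Ff_2<0$ has a ghost for either choice of sign.

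At large $K$, eliminating $\vartheta_I$ from Eq. (16) gives the kinetic terms $\sigma_I\dot\delta_I^2/2K^2$. Absence of ghosts therefore means $F>0$ and $f_2>0$. In the variables $\sqrt{\sigma_I}\,\delta_I$, the squared sound speeds are the eigenvalues of

$$
\mathcal C_{IJ}=w_I\delta_{IJ}+\frac{m^2}{x^2F_T}\sqrt{\sigma_I\sigma_J}.\tag{18}
$$

Let $m\ne0$. The diagonal entry of a pressureless fluid has the sign of $F_T$, so $\mathcal C\ge0$ if and only if $F_T>0$. In that case, the Cauchy–Schwarz inequality shows that $\mathcal C\le1$ if and only if

$$
\frac{m^2}{x^2F_T}\sum_I\frac{\sigma_I}{1-w_I}\le1 .
$$

If $F_T=0$, then $\tau$ imposes $\Sigma=0$ in Eq. (15). This is the limit of infinite sound speed, which is not healthy. It occurs when both functions are linear, as in the first model of Ref. [7].

**Result 1.** *Where $f_2'\neq0$, an orbit is healthy if and only if*

$$
F>0,\qquad f_2>0,\qquad x^2F_T\ \ge\ m^2f_2\sum_I\rho_I\,\frac{1+w_I}{1-w_I}.\tag{19}
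$$

We impose Eq. (19) at the zeros of $f_2'$ as well. This follows by continuity unless $f_2$ is constant on an interval. On such an interval the coupling is minimal, and the last condition holds identically if $f_1$ is linear.

Equations (6), (7) and (19) decide, for any $f_1$ and $f_2$, whether a healthy transition exists. No differential equation needs to be solved.

For a single dust fluid, Eq. (18) gives

$$
c_s^2=\frac{\rho f_2'^2}{f_2F_T}.\tag{20}
$$

This reproduces the $k^2$ term in Eq. (50) of Ref. [10]. The mechanism is analogous to the adiabatic instability of coupled dark energy [14]. A quantity that sets the particle mass follows the local density and so acts as a pressure.

## V. The transition to acceleration

### A. A no-go theorem

Define $V=Tf_1'-f_1$. For $f_1=T-\Lambda$ it equals $\Lambda$.

The first Friedmann equation is $2xF=f_2\rho-\kappa f_1$, and the definition of $F$ gives $xF=-\kappa Tf_1'+mf_2\rho$. Subtracting,

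$$
xF=f_2\rho(1-m)+\kappa V .
$$

Equation (6) gives $xD\epsilon=\frac32\sigma(1-2m)$. Since $q=\epsilon-1$ and $xD=xF-2x^2F_T$, we obtain the identity

$$
xDq=f_2\sum_I\rho_I\Big[\frac{1+3w_I}{2}-(2+3w_I)m\Big]+2x^2F_T-\kappa V .\tag{21}
$$

We bound $2x^2F_T$ from below by Eq. (19). The coefficient of $f_2\rho_I$ becomes

$$
\frac{1+3w_I}{2}-(2+3w_I)m+2m^2\frac{1+w_I}{1-w_I}=\frac{(1-2m)^2}{2}+w_I\Big[\frac32-3m+\frac{4m^2}{1-w_I}\Big].
$$

The last bracket is at least $\frac32-3m+4m^2$, which is positive for every $m$. Recalling that $1-2m\ne0$, we have the following.

**Result 2.** *Every healthy state satisfies*

$$
xDq\ \ge\ \tfrac12f_2\rho\,(1-2m)^2-\kappa V .\tag{22}
$$

*Hence $q$ can vanish only where $Tf_1'-f_1>0$. In particular, for $f_1=T$ and any $f_2$, no healthy orbit passes from deceleration to acceleration.*

The derivation works species by species. It therefore also holds if some fluids are minimally coupled, provided a pressureless one is coupled to $T$. For the minimally coupled species one sets $f_2=1$ and $m=0$ in their terms.

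The speed of light is the sharp threshold. Take dust, $f_1=T$ and $f_2=(1+x/x_0)^{c/(1+c)}$, with $x_0>0$ and any $c>1$. Then $F>0$ and $c_s^2=c$, and $m$ ranges over $(0,\frac12)$ along the orbit. We find

$$
xD=f_2\rho\Big(1-m-\frac{2m^2}{c}\Big)>0,\qquad xDq=\frac{f_2\rho}{2}\Big[(1-2m)^2-4m^2\Big(1-\frac1c\Big)\Big].
$$

So $q$ changes sign.

### B. Restoring stability

A term proportional to $\sqrt{-T}$ is known to drop out of the Friedmann equations [8]. Under $f_1\to f_1-C\sqrt{-T}$, the quantities $R$, $D$ and $m$ are unchanged, while

$$
F\to F+\frac{\kappa C}{2\sqrt x},\qquad x^2F_T\to x^2F_T+\frac{\kappa C\sqrt x}{4}.\tag{23}
$$

Consider the branch $D>0$, which contains general relativity ($D=\kappa$). If $f_2>0$, the last condition in Eq. (19) gives $F_T\ge0$, and hence $F=D+2xF_T>0$. Only that last condition remains to be checked.

**Result 3.** *Let an orbit have $f_2>0$ and $D>0$ on a time interval. The theory with $f_1$ replaced by $f_1-C\sqrt{-T}$ has the same orbit. It is healthy on that interval if and only if*

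$$
C\ge C_*=\sup\ \frac{4}{\kappa\sqrt x}\Big[m^2f_2\sum_I\rho_I\frac{1+w_I}{1-w_I}-x^2F_T\Big],\tag{24}
$$

*where $F_T$ refers to the original theory and the supremum is over the interval. The threshold $C_*$ is finite on every compact interval.*

### C. A bound on the coupling

Stability alone thus allows a large coupling. We now show that structure growth does not. Consider a single dust fluid, and set

$$
\ell=\frac{\sigma}{4FH^2},\qquad P=K^2+3\ell H^2,\qquad r=\frac{3\ell H^2}{P}.
$$

Since $a^3\sigma\propto f_2$ and $\dot f_2/f_2=-2\epsilon mH$, Eq. (16) yields

$$
\dot\delta+\ell H\delta=P\vartheta,\qquad\dot\vartheta-(\ell+2\epsilon m)H\vartheta+c_s^2\delta=0 .\tag{25}
$$

From Eq. (4),

$$
\frac{d\ln(\ell H)}{d\ln a}=\ell-3-2\epsilon m,\qquad\frac{d\ln P}{d\ln a}=-2(1-r)+r(\ell-3-2\epsilon m-\epsilon).
$$

Eliminating $\vartheta$ gives the exact growth equation

$$
\frac{P}{f_2}\frac{d}{dt}\Big(\frac{f_2}{P}\dot\delta\Big)+\omega^2\delta=0,\tag{26}
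$$

$$
\omega^2=Pc_s^2-\ell H^2\Big\{(1-r)(1+4\epsilon m)+r\big[\ell-\epsilon(1-2m)\big]\Big\}.\tag{27}
$$

For $f_2=1$ and $K\gg H$ this reduces to the known $f(T)$ equation $\ddot\delta+2H\dot\delta=\rho\,\delta/4F$ [15].

We say that a mode is *gravitationally amplified* when $\omega^2<0$. Equivalently, the effective Newton constant defined by $\omega^2=-4\pi G_{\rm eff}\rho$ is positive.

Assume that $F$, $f_2$, $c_s^2$ and $D$ are positive. Then $F_T>0$, so both $u=D/F$ and $r$ lie in $(0,1)$. Equations (6) and (20) become

$$
\epsilon=\frac{\ell(1-2m)}{u},\qquad c_s^2=\frac{4\ell m^2}{3(1-u)}.\tag{28}
$$

Substituting in Eq. (27), and using $r<1$ in the term $3\ell H^2c_s^2$, we find

$$
\frac{\omega^2}{\ell H^2}\ \ge\ \frac{4m^2K^2}{3(1-u)H^2}-(1-r)(1+4\epsilon m)+r\ell\Big[\frac{4m^2}{1-u}+\frac{(1-2m)^2}{u}-1\Big].
$$

By the Cauchy–Schwarz inequality, the square bracket is at least $(|2m|+|1-2m|)^2-1\ge0$. Dropping it, and using $0<(1-u)(1-r)<1$, gives the first inequality below. The second follows by solving the quadratic for $|m|$.

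**Result 4.** *In a dust universe with $F,f_2,c_s^2,D>0$, a mode can be gravitationally amplified only if*

$$
\frac43\,m^2\Big(\frac{k}{aH}\Big)^2<1+4\epsilon m,\qquad\text{and hence}\qquad|m|<\frac{\sqrt3}{2}\frac{aH}{k}+3|\epsilon|\Big(\frac{aH}{k}\Big)^2.\tag{29}
$$

*This holds for every $f_1$ and does not assume $c_s\le1$.*

The first inequality is optimal. As $C\to\infty$ in Eq. (23), $\ell$, $u$ and $r$ tend to zero at fixed $m$ and $\epsilon$. Then $\omega^2/\ell H^2\to\frac43m^2K^2/H^2-1-4\epsilon m$.

Today $k=0.1\,h\,\mathrm{Mpc}^{-1}$ corresponds to $k/aH\simeq300$. If such modes are amplified and $|\epsilon|\le3/2$, then $|m|<3\times10^{-3}$. The function $f_2$ then changes by less than one percent per e-fold. The argument resembles the sound-speed constraint on unified dark matter [16].

Result 4 also shows that accepting superluminal sound does not rescue $f_1=T$. Under its hypotheses, Eq. (21) with $V\le0$ and $q<0$ forces $m>1/4$. Since $\epsilon<1$, Eq. (29) then gives $(k/aH)^2<24$. Only modes of roughly horizon size or larger can be amplified.

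## VI. Specific models

Models I–III are those of Ref. [5], which we examine with dust. Models IV and V contain both dust and radiation.

### A. Model I: $f_1=T+\alpha T^2-\Lambda$ and $f_2=1+\beta T$

For $\beta\ne0$,

$$
R=\kappa\,\frac{x-3\alpha x^2-\Lambda}{1+\beta x},\qquad c_s^2=\frac{\beta^2R}{2\kappa\alpha(1-\beta x)}.
$$

Let $\alpha>0$ and $0<12\alpha\Lambda<1$, and put $x_-=(1-\sqrt{1-12\alpha\Lambda})/6\alpha$. If $|\beta|x_-<1$, this point is a de Sitter attractor with a healthy neighborhood. When $\alpha\Lambda$, $|\beta|\Lambda$ and $\beta^2\Lambda/\alpha$ are small, a healthy matter era precedes it.

No complete orbit is healthy, for any parameters. If $\alpha=0$, then $F_T=0$. Otherwise $R$ can diverge only as $x\to\infty$, where $c_s^2\to3/2$, or as $x\to-1/\beta$, where $c_s^2$ diverges.

For the values $\alpha=\beta=1$, $\Lambda=-6/5$ plotted in Ref. [5], the only zero of $R$ lies in $\frac12<x<1$. There $F=\kappa(1-2x)<0<f_2$, so the attractor has a ghost.

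### B. Model II: $f_1=T-\Lambda$ and $f_2=1-\alpha T+\beta T^2$

Here $R=\kappa(x-\Lambda)/(1-\alpha x-3\beta x^2)$. The last condition of Eq. (19) reads

$$
-2\beta f_2\ge(\alpha+2\beta x)^2 .
$$

A healthy approach to de Sitter space with nontrivial coupling therefore needs $\beta<0$ and $\Lambda>0$. The value $\Lambda=-2/7$ plotted in Ref. [5] gives no de Sitter attractor.

### C. Model III: $f_1=Ge^{AT^2}$ and $f_2=\Lambda e^{-T}$

The de Sitter point is $x=1/(2\sqrt A)$, where $F=-2\kappa GAx\,e^{Ax^2}$. It has a ghost for all positive values of the constants $G$, $A$ and $\Lambda$. This includes the whole range considered in Ref. [5].

Example 3 of that paper has the same defect. For it, $R=\kappa x(\ln x+\alpha)/(\beta\ln x)$. The orbit that starts at $x=\infty$ reaches de Sitter space only if $\alpha<0<\beta$, and at that point $F=-\kappa/x<0<f_2$.

### D. Model IV: $f_1=T-C\sqrt{-T}$ and $f_2=1+(T_*/T)^s$

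Let $T_*=-x_*<0$, $s>1/2$ and $y=(x_*/x)^s$. Then

$$
R=\frac{\kappa x}{1+(1+2s)y},\qquad m=-\frac{sy}{1+y},\qquad x^2F_T=\frac{\kappa C\sqrt x}{4}-s(s+1)\rho y .
$$

The function $R$ increases from $0$ to $\infty$, so the orbit is complete and $D>0$. For $x\gg x_*$ it has the standard radiation era, followed by a matter era if $x_*$ lies well below the value of $x$ at equality. At late times $q\to3/(2+2s)-1<0$.

The case $C=0$ was studied in Ref. [10]. For dust it has

$$
c_s^2=-\frac{s}{s+1}\,\frac{y}{1+y}<0
$$

at all times. The values $s=4$ and $\rho/\kappa x=0.28$ used there give $y=2/7$ and $c_s^2=-8/45$ today. A mode with $k/aH=300$ then grows at a rate above $100H$. The $k^2$ term of Ref. [10] is thus a gradient instability.

We now find values of $C$ that make the entire history healthy. For $w_I\le1/3$ we have $(1+w_I)/(1-w_I)\le2$, so Eq. (24) gives

$$
C_*\le\sup\ \frac{4s\sqrt x\,y}{1+y}\;\frac{(s+1)+(3s+1)y}{1+(1+2s)y}.
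$$

The second fraction is at most $s+1$. Moreover, $\sqrt x\,y=\sqrt{x_*}\,y^{1-1/(2s)}<\sqrt{x_*}\,(1+y)$. The orbit is therefore **healthy for all $0<a<\infty$** in the unbounded region

$$
s>\tfrac12,\qquad C\ge4s(s+1)\sqrt{x_*}.\tag{30}
$$

In this model the coupling alone drives the acceleration, with no cosmological constant. Result 4 shows the cost. For the values quoted above, $m=-8/9$ and $\epsilon=1.5/3.88$, so $1+4\epsilon m<0$. No mode is amplified today, for any $C$ that makes the model stable.

The second model of Ref. [6] has this form, with $s=1$, $C=H_0$ and uncoupled radiation. Its best fit has $y\simeq0.57$ today. There $F_T>0$ would require $C>8\sqrt x\,y/(1+3y)\simeq4.1H_0$, so it has a gradient instability. The first model of Ref. [6] has $f_1''<0<f_2''$ and is unstable at all times.

### E. Model V: $f_1=T-(1+3b)\Lambda-b\Lambda^2/T$ and $f_2=1+b\Lambda/T$

Let $\Lambda>0$, $0<b<1/3$ and $y=\Lambda/x\in(0,1)$. Then $W_2=1-3by>0$ and $R=\kappa(x-\Lambda)$. The expansion history is exactly that of $\Lambda$CDM, including radiation. On this orbit,

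$$
f_2=1-by,\qquad F=\kappa(1+by),\qquad x^2F_T=2\kappa bxy,\qquad m=\frac{by}{1-by}.
$$

For $w_I\le1/3$, Eq. (19) follows from $1-by\ge by(1-y)$. This holds because $y(2-y)\le1$. The whole family is **healthy for all $0<a<\infty$** and ends in de Sitter space. In the dust era it differs from $\Lambda$CDM through $c_s^2=by(1-y)/[2(1-by)]$ and the running of $F$ and $f_2$.

| Model | Late-time state | Outcome |
|---|---|---|
| I | de Sitter | Can be healthy at late times, never on a complete orbit |
| II | de Sitter if $\Lambda>0$ | Health requires $\beta<0$ |
| III | de Sitter | Ghost for $G,A,\Lambda>0$ |
| IV | $a\propto t^{2(1+s)/3}$ | Complete and healthy in the region (30) |
| V | de Sitter | Complete and healthy for $0<b<1/3$ |

*Table I. Summary of the five models.*

## VII. Discussion and final remarks

We have replaced the case-by-case search for a transition between matter domination and acceleration by a criterion valid for arbitrary $f_1$ and $f_2$. The criterion covers inhomogeneous perturbations and mixtures of fluids.

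Healthy transitions are not confined to a small parameter region. They are impossible when the gravitational term is that of general relativity without a cosmological constant. They occur in unbounded families once a $\sqrt{-T}$ term exceeds the threshold (24). On the branch containing general relativity, however, stable dust is gravitationally amplified on subhorizon scales only while $f_2$ is nearly constant. As long as such amplification continues, the acceleration must come essentially from $f_1$.

These statements concern linear scalar and tensor perturbations of the flat diagonal tetrad, with perfect fluids and $\mathcal L_m=\rho$. As in minimal $f(T)$ gravity, no extra gravitational scalar propagates at this order. The associated strong-coupling question [3, 17] remains open here, and our existence results do not address it. Equation (29) is an analytic bound for a single dust fluid. Turning it into a confidence limit would require a comparison with clustering data, for which Eq. (16) supplies the perturbation equations.
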